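\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{corr}[defin]{Corollary}
\newtheorem{claim}[defin]{Claim}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\title[Helical Euler in rough pipes]{Global Existence and Uniqueness of Weak Solutions of 3-D Euler Equations with Helical Symmetry: a Necessary and Sufficient Condition on the Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

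\begin{document}
\begin{abstract}
We determine the helical pipes in which the Euler equations are well posed for helical data with bounded vorticity and no vorticity stretching. The cross-section need not have any regularity. Uniqueness holds among all admissible weak solutions that are laminar at the wall, helical or not, if and only if the Hessian of the torsion function of the cross-section obeys an Osgood condition. For convex or $C^{1,\alpha}$ cross-sections, laminarity can be replaced by a slip condition. The main tool is an elliptic estimate whose constant does not depend on the shape of the domain.
\end{abstract}
\maketitle

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid of unit density, which fills a pipe $\D\subseteq\R^3$ and is driven by a force $F$, satisfy the Euler equations
\begin{equation}\label{eq:E}
\partial_tu+(u\cdot\nabla)u+\nabla p=F,\qquad \dv u=0,\qquad u\cdot n|_{\partial\D}=0 .
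\end{equation}
We consider pipes that are swept out by a bounded planar cross-section $D$ under the screw motions
\[
S_\rho(x_1,x_2,z)=(x_1\cos\rho+x_2\sin\rho,\,-x_1\sin\rho+x_2\cos\rho,\,z+\kappa\rho),\qquad\kappa\neq0 .
\]
The orbits of these motions are helices with tangent field $\xi=(x_2,-x_1,\kappa)$. If $u$ and $F$ are invariant under all $S_\rho$ and orthogonal to $\xi$, vorticity stretching disappears. The flow is then described by a stream function $\psi$ on $D$, and the axial vorticity $\omega=\LL\psi$ is transported, up to a source. Here $\LL$ is the elliptic operator \eqref{eq:L} below. Ettinger and Titi \cite{ET} proved that for bounded initial vorticity this reduced problem has a unique global weak solution, provided that $D$ is simply connected and has a twice differentiable boundary.

In this article we replace their assumption on the boundary by a condition that is both necessary and sufficient. It involves a single function, the \emph{torsion function} $\tau$ of the cross-section:
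\[
\LL\tau=-1\quad\text{in }D,\qquad \tau\in H^1_0(D).
\]
This is the stream function of a steady flow with uniform axial vorticity. With $\sigma(\ep)=1+\max_{\{\tau\ge\ep\}}|\nabla^2\tau|$, the condition reads
\begin{equation}\tag{O}\label{O}
\int_0\frac{d\ep}{\ep\,\sigma(\ep)}=\infty .
\end{equation}
Under \eqref{O}, every solution with bounded vorticity is unique. It is unique not only in the class of \cite{ET}, but among all three-dimensional weak solutions that satisfy the energy inequality and a condition at the wall, with no symmetry assumed. If \eqref{O} fails, the steady flow with stream function $\tau$ is the initial value of infinitely many such solutions, all of constant energy. The precise statement is Theorem \ref{th:main}.

Condition \eqref{O} allows corners and cusps. It fails for some $C^{1,\alpha}$ cross-sections for every $\alpha<1$. For a convex polygon it says that all dihedral angles of the pipe are at most $\pi/2$. These angles depend on the pitch: for a regular hexagon of side $R$ centered on the axis, uniqueness holds exactly when $R^2\ge2\kappa^2$.

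Classical helical flows without stretching were constructed by Dutrifoy \cite{Du}. After \cite{ET}, existence for $L^p$ vorticity in the whole space was proved by Bronzi, Lopes Filho and Nussenzveig Lopes \cite{BLL} and by Jiu, Li and Niu \cite{JLN}. Uniqueness for bounded vorticity was extended to the whole space by Guo and Zhao \cite{GZ}, and to the exterior of a cylinder by Ding, Li and Niu \cite{DLN}. See also \cite{DLM} for concentrated vortices in pipes. In all the helical uniqueness theorems that we know of, the wall is at least $C^{1,1}$.

Rough boundaries have been studied extensively for planar flows, starting from the theorem of Yudovich \cite{Yu}. Existence in very general domains is due to G\'erard-Varet and Lacave \cite{GL}. Uniqueness for all bounded vorticities is known in domains with finitely many corners of angle at most $\pi/2$ \cite{BDT,DT,LMW}. By Agrawal and Nahmod \cite{AN}, it also holds in a class of domains that contains the $C^{1,\alpha}$ domains with $\alpha>1/2$. Rougher domains are treated in \cite{LZ,HZ} for vorticity that is constant near the boundary. These works give sufficient conditions, and they compare solutions with bounded vorticity only.

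Uniqueness among all admissible solutions was recently studied on the torus by Armegioiu \cite{Ar}. He proves it for planar Yudovich flows, and shows that a given steady flow has this property if and only if its velocity satisfies an Osgood condition. Two ideas used below appear in his work: changing the scale of mollification each time the relative energy doubles, and drawing energy from the strain by a positive stress before applying the convex integration of De Lellis and Sz\'ekelyhidi \cite{DS}.

What is new here is that in a domain with a rough wall one flow controls all the others. Proposition \ref{pr:ell} bounds the Hessian of every stream function with bounded vorticity by the Hessian of the torsion function, with a constant independent of the shape of the domain. Its proof uses the torsion function as a coordinate, and is related to the higher order boundary Harnack principle of De Silva and Savin \cite{DSS}. The proofs also apply to planar flows, where the characterization appears to be new as well.

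The result has two limitations. First, we do not claim that \eqref{O} is necessary for uniqueness within the smaller class of flows with bounded vorticity. In the plane it is not, by \cite{AN}. Second, the competing solutions must satisfy some condition at the wall (compare \cite{BSW}). For convex and $C^{1,\alpha}$ cross-sections, a weak slip condition and integrability near the wall suffice. For an arbitrary cross-section we need a stronger condition, which we call laminarity.

Section \ref{sc:geo} recalls the geometry and the stream function. Section \ref{sc:fun} contains the function spaces, the elliptic estimates and the main theorem. Uniqueness, existence and non-uniqueness are proved in Sections \ref{sc:uni}, \ref{sc:exi} and \ref{sc:non}. In Section \ref{sc:ex} we test \eqref{O} on examples.

\section{Geometrical Setting and Stream Function Formulation}\label{sc:geo}

\subsection{Helical functions and vector fields}
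Throughout, $D\subset\R^2$ is a bounded domain such that
\begin{center}
$\R^2\setminus D$ has finitely many components, none of which is a point.
\end{center}
In particular, $D$ may be any bounded simply connected domain. The pipe is $\D=\bigcup_\rho S_\rho(D\times\{0\})$, with $z$ taken modulo $2\pi|\kappa|$. We divide integrals over $\D$ by $2\pi|\kappa|$, and write $\la\cdot,\cdot\ra$ for the $L^2(\D)$ product.

A function or a vector field is \emph{helical} if it is invariant under all $S_\rho$. We identify a helical function with its restriction to $D$; its integrals over $\D$ and over $D$ agree. For such a function, $\nabla$ is the planar gradient, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\nabla_3$ is the gradient in $\R^3$. We write $\{\psi,\varphi\}=\nabla^\perp\psi\cdot\nabla\varphi$. The function $d(x)=\operatorname{dist}(x,\partial D)$ is also regarded as a helical function.

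\subsection{The stream function}
Set
\begin{equation}\label{eq:L}
U[\psi]=\frac{\kappa\,\xi\times\nabla_3\psi}{|\xi|^2},\qquad
\LL\psi=\dv(K\nabla\psi),\qquad K=I-\frac{x\otimes x}{\kappa^2+|x|^2}.
\end{equation}
On the plane $z=0$, the field $U[\psi]$ is the projection of $(\nabla^\perp\psi,0)$ orthogonally to $\xi$. The matrix $K$ is smooth and uniformly positive on bounded sets. The computations of \cite[Section 2]{ET} can be summarized as follows.

\begin{claim}\label{cl:id}
The field $U[\psi]$ is helical, divergence free and orthogonal to $\xi$. Every smooth field on $\R^3$ with these properties has this form. Moreover,
\begin{gather*}
\curl U[\psi]=\kappa^{-1}(\LL\psi)\,\xi,\qquad \xi\times U[\psi]=-\kappa\nabla_3\psi,\\
U[\psi]\cdot U[\varphi]=K\nabla\psi\cdot\nabla\varphi,\qquad U[\psi]\cdot\nabla_3\varphi=\{\psi,\varphi\}.
\end{gather*}
\end{claim}

Thus for $u=U[\psi]$ and $\omega=\LL\psi$ we have $\curl u\times u=-\omega\nabla_3\psi$. If $F$ is helical and orthogonal to $\xi$, and $f=\partial_1F_2-\partial_2F_1$, then for $\varphi\in C_c^\infty(D)$
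\begin{equation}\label{eq:red}
\la\partial_tu-\omega\nabla_3\psi-F,\,U[\varphi]\ra=-\int_D\big(\partial_t\omega+\{\psi,\omega\}-f\big)\varphi .
\end{equation}
The field $u_\tau=U[\tau]$ is a steady solution with $F=0$, because $\curl u_\tau\times u_\tau=\nabla_3\tau$.

\section{Functional Setting and Weak Formulation}\label{sc:fun}

\subsection{Function spaces}
The complement of $D$ satisfies a uniform capacity density condition. Hence Hardy's inequality $\|\varphi/d\|_2\le C\|\nabla\varphi\|_2$ holds on $H^1_0(D)$, see \cite{An}.

For each bounded component of $\R^2\setminus D$, fix $\chi_j\in C_c^\infty(\R^2)$ that equals $1$ near this component and $0$ near the others. Define
\[
V=H^1_0(D)\oplus\operatorname{span}\{\chi_j\},\qquad \Y=\{\psi\in V:\ \LL\psi\in L^\infty(D)\}.
\]
We write $\psi=\psi^\circ+\psi^\sharp$ for the two components of $\psi\in V$. The fields $U[\psi^\sharp]$ are smooth and compactly supported in $\D$, and they are absent if $D$ is simply connected. The norm $\|\psi\|_V=\|U[\psi]\|_2$ is equivalent to the $H^1$ norm. We put $\|\psi\|_\Y=\|\psi\|_V+\|\LL\psi\|_\infty$. The embedding $\Y\subset V$ is compact, since $L^2(D)\subset H^{-1}(D)$ is.

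Fix cutoffs $\theta_\delta$ that vanish for $d<\delta$, equal $1$ for $d>2\delta$, and obey $|\nabla^k\theta_\delta|\le C\delta^{-k}$ for $k\le2$. By Hardy's inequality, the operators $\psi\mapsto\theta_\delta\psi^\circ+\psi^\sharp$ are uniformly bounded on $V$ and converge strongly to the identity.

Let $H$ be the $L^2$ closure of the divergence free fields in $C_c^\infty(\D)$, with no symmetry imposed. It contains $U[V]$.

\begin{claim}\label{cl:proj}
If $G\in L^2(\D)$ is helical and orthogonal to $\xi$, its orthogonal projection onto $H$ lies in $U[V]$.
\end{claim}
\begin{proof}
Subtracting the projection onto $U[V]$, we may assume $G\perp U[V]$. Let $\Phi\in C_c^\infty(\D)$ be divergence free. Averaging $\Phi$ over the group does not change $\la G,\Phi\ra$. Neither does removing the component of the average along $\xi$, which is itself divergence free. What remains is $U[\varphi]$, with $\varphi$ constant near each component of $\R^2\setminus D$. After subtracting a constant, $\varphi\in V$. Hence $\la G,\Phi\ra=0$.
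\end{proof}

\subsection{Elliptic regularity}
We begin with bounds that hold in every cross-section.

\begin{claim}\label{cl:basic}
There is $\gamma\in(0,\frac12]$ such that $c\,d^2\le\tau\le Cd^\gamma$. If $\|\psi\|_\Y\le1$, then
\[
|\psi^\circ|\le C\tau,\qquad|\nabla\psi|\le Cd^{\gamma-1},\qquad\|d\,\nabla^2\psi\|_2\le C .
\]
\end{claim}
\begin{proof}
The lower bound for $\tau$ follows by comparison with a paraboloid on the disc $B(x,d(x))$. For the upper bound, subtract from $\tau$ a smooth solution of $\LL q=-1$ on a large disc, and apply the boundary H\"older estimate under the capacity density condition \cite[Chapter 6]{HKM}. The bound for $\psi^\circ$ is the maximum principle. The last two bounds are the interior gradient and $H^2$ estimates on Whitney discs.
\end{proof}

Besides the classical Schauder and $L^p$ theory \cite{GT}, we use the growth in $p$ of the Calder\'on--Zygmund constant; see \cite[Theorem 2.1]{Yu} and \cite[Section 3.2]{ET}.

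\begin{theorem}[Yudovich]\label{th:Yud}
Let $P\subset\R^2$ be a bounded $C^2$ domain. Let $a\ge\lambda^{-1}I$, and let $a^{ij}$, $b^i$ have $C^{0,1}$ norms at most $\lambda$. Then the solution of $a^{ij}\partial_i\partial_jq+b^i\partial_iq=g$, $q|_{\partial P}=0$, satisfies
\[
\|q\|_{W^{2,p}(P)}\le C(P,\lambda)\,p\,\|g\|_\infty,\qquad 2\le p<\infty .
\]
\end{theorem}

The next proposition removes the dependence on the domain. It is important that $\sigma$ and $p$ are added rather than multiplied.

\begin{proposition}\label{pr:ell}
Let $E\subset D$ be an open set with smooth boundary. Let $\phi\in C^\infty(\overline E)$ be positive in $E$ and zero on $\partial E$. Assume that $\LL\phi=-g\le-1$, and that $|\nabla^2\phi|\le\sigma$ for a number $\sigma\ge1$. If $\psi\in H^1_0(E)$ and $|\LL\psi|\le1$, then
\[
\|\nabla\psi\|_{L^\infty(E)}\le C\sqrt\sigma,\qquad \|\nabla^2\psi\|_{L^p(E)}\le C(\sigma+p),\qquad 2\le p<\infty .
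\]
The constant depends only on $\kappa$, $\sup_D|x|$ and $\sup_E(|g|+|\nabla g|)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the local scale.} The maximum principle gives $|\psi|\le\phi\le C$. Start at $x_0\in E$ and move in the direction of $\nabla\phi(x_0)$ for the distance $|\nabla\phi(x_0)|/\sigma$. Along this segment $\phi$ increases, so we stay in $E$, and the total increase is at least $|\nabla\phi(x_0)|^2/(2\sigma)$. Hence
\begin{equation}\label{eq:grad}
|\nabla\phi|\le C\sqrt\sigma .
\end{equation}
Put
\[
\ell=\ell(x_0)=\frac{|\nabla\phi(x_0)|}\sigma+\sqrt{\frac{\phi(x_0)}\sigma}\le \frac C{\sqrt\sigma},\qquad
(\tilde\phi,\tilde\psi)(y)=\frac{(\phi,\psi)(x_0+\ell y)}{\sigma\ell^2}.
\]
The rescaled operator $\tilde\LL$ has uniformly smooth coefficients. On the rescaled set $\tilde E$,
\[
|\nabla^2\tilde\phi|\le1,\quad|\nabla\tilde\phi(0)|+\tilde\phi(0)^{1/2}=1,\quad|\tilde\psi|\le\tilde\phi,\quad
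\tilde\LL\tilde\phi=-\tilde g/\sigma,\quad|\tilde\LL\tilde\psi|\le1/\sigma,
\]
where $\tilde g(y)=g(x_0+\ell y)$. Fix $r=1/40$.

\emph{Step 2: a chart near the boundary.} Suppose $\tilde\phi(0)<r/4$. After a rotation, $\nabla\tilde\phi(0)=(0,a)$ with $\frac12\le a\le1$. Along every path in $\tilde E$ that starts at $0$ and has length at most $\frac14$, we have $\partial_2\tilde\phi\ge\frac14\ge|\partial_1\tilde\phi|$.

Go up vertically from $0$ to the level $\tilde\phi=r$. Follow this level curve, which is a graph of slope at most one, over $|y_1|\le r$. From each of its points go down vertically to the level $\tilde\phi=0$. All these paths are shorter than $10r=\frac14$, so the construction does not break down. They sweep out a region $W\subset\tilde E$ containing $0$, and
\[
\eta(y)=(y_1,\tilde\phi(y))
\]
maps $W$ diffeomorphically onto $P=(-r,r)\times(0,r)$. The bottom side of $P$ corresponds to a part of $\partial\tilde E$. The first and second derivatives of $\eta$ and $\eta^{-1}$ are bounded by absolute constants.

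\emph{Step 3: the local estimate.} The function $\Psi=\tilde\psi\circ\eta^{-1}$ is bounded by $r$, vanishes on the bottom of $P$, and satisfies
\[
|a^{ij}\partial_i\partial_j\Psi+b^i\partial_i\Psi|\le1/\sigma,\qquad a^{ij}=\tilde K\nabla\eta_i\cdot\nabla\eta_j,\quad b^i=\tilde\LL\eta_i .
\]
The matrix $a^{ij}$ is uniformly positive and uniformly Lipschitz. The drift is uniformly Lipschitz too: $b^1$ involves only derivatives of $\tilde K$, and $b^2=-\tilde g/\sigma$. This is the reason for using $\tilde\phi$ as a coordinate.

Fix a smooth domain $P'$ with $\frac34P\subset P'\subset P$. Write $\Psi=\Psi_1+\Psi_2$ on $P'$, where $\Psi_1$ solves the same equation as $\Psi$ and vanishes on $\partial P'$. Theorem \ref{th:Yud} gives $\|\Psi_1\|_{W^{2,p}}\le Cp/\sigma$, and in particular $\|\Psi_1\|_{C^1}\le C$. The function $\Psi_2$ is bounded, solves the homogeneous equation and vanishes on the bottom of $\frac34P$. The Schauder estimate gives $\|\Psi_2\|_{C^2(P/2)}\le C$. Therefore, on $W'=\eta^{-1}(P/2)$,
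\begin{equation}\label{eq:loc}
\|\nabla\tilde\psi\|_{L^\infty(W')}\le C,\qquad\|\nabla^2\tilde\psi\|_{L^p(W')}\le C(1+p/\sigma).
\end{equation}
If instead $\tilde\phi(0)\ge r/4$, then $0<\tilde\phi\le2$ on the disc $|y|<r/10$. The same splitting on this disc gives \eqref{eq:loc} with $W'=\{|y|<r/20\}$. In both cases $|\nabla\psi(x_0)|\le C\sigma\ell\le C\sqrt\sigma$.

\emph{Step 4: covering.} Let $B^E(x,t)$ denote balls for the path metric of $E$. A path in $\tilde E$ from $0$ cannot leave $W'$ through its bottom. So there is an absolute $c_1>0$ such that $W'$ contains the rescaled ball $B^E(x_0,5c_1\ell)$. The description of $W'$ also shows that $|B^E(x_0,c_1\ell)|\ge c\ell^2$.

By Vitali's covering lemma there are disjoint balls $B^E(x_j,c_1\ell_j)$, with $\ell_j=\ell(x_j)$, whose fivefold enlargements cover $E$. Then $\sum\ell_j^2\le C|E|$. Since $\nabla^2\psi=\sigma\nabla^2\tilde\psi$, estimate \eqref{eq:loc} gives
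\[
\int_E|\nabla^2\psi|^p\le C^p(\sigma+p)^p\sum_j\ell_j^2 .\qedhere
\]
\end{proof}

We apply this on the superlevel sets of $\tau$. For small $\delta$, choose a regular value $\ep\in[\delta^3,2\delta^3]$ of $\tau$. Let $D_\ep=\{\tau>\ep\}$, and let $\D_\ep$ be the corresponding pipe. Given $\psi\in\Y$, solve $\LL q=\LL\psi^\circ$ in $H^1_0(D_\ep)$, extend $q$ by zero, and put $u=U[\psi]$ and $u^\ep=U[q+\psi^\sharp]$. The field $u^\ep$ vanishes outside $\D_\ep$, is tangent to $\partial\D_\ep$, and has the same curl as $u$ inside. By $\nabla u^\ep$ we mean its gradient in $\D_\ep$, extended by zero.

\begin{corr}\label{cr:app}
Let $\|\psi\|_\Y\le1$ and $\sigma=\sigma(\delta^3)$. For small $\delta$ we have $\{d\ge\delta\}\subset D_\ep$ and
\begin{gather*}
\|u-u^\ep\|_2\le C\delta,\qquad|\nabla u-\nabla u^\ep|\le C\delta\quad\text{on }\{d\ge\delta\},\\
\|u^\ep\|_\infty\le C\sqrt\sigma,\qquad\|\nabla u^\ep\|_p\le C(\sigma+p).
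\end{gather*}
\end{corr}
\begin{proof}
The second line is Proposition \ref{pr:ell} with $\phi=\tau-\ep$. By Claim \ref{cl:basic} and the maximum principle, $|\psi^\circ-q|\le C\ep$ in $D$. Since $q$ is the orthogonal projection of $\psi^\circ$ onto $H^1_0(D_\ep)$,
\[
\|u-u^\ep\|_2^2=-\int_D(\psi^\circ-q)\,\LL\psi^\circ\le C\ep .
\]
If $d(x)\ge\delta$, then $\tau\ge c\delta^2>\ep$ on $B(x,\delta/2)$. There $\LL(\psi^\circ-q)=0$, so the first and second derivatives of $\psi^\circ-q$ at $x$ are at most $C\ep\delta^{-2}$.
\end{proof}

\subsection{The weak formulation and statement of the main theorem}
Fix $T>0$. As in \cite{ET}, the force $F$ is helical and orthogonal to $\xi$, and both $F$ and $f=\partial_1F_2-\partial_2F_1$ are bounded.

\begin{defin}\label{df:bv}
A \emph{solution with bounded vorticity} is a field $u=U[\psi]$, where $\psi\in L^\infty(0,T;\Y)$ is Lipschitz in time with values in $V$, $\psi(0)=\psi_0$, and
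\begin{equation}\label{eq:bv}
\la\partial_tu,\Phi\ra=\la\omega\nabla_3\psi+F,\Phi\ra\qquad\text{for all }\Phi\in U[V],\quad\omega=\LL\psi .
\end{equation}
\end{defin}

By Claim \ref{cl:proj}, equation \eqref{eq:bv} then holds for all $\Phi\in H$. Taking $\Phi=u$ gives the energy equality. If $D$ is simply connected, \eqref{eq:red} shows that these are the weak solutions of \cite{ET}; the Lipschitz continuity in time follows from the vorticity equation.

\begin{defin}\label{df:adm}
A field $v\in L^\infty(0,T;H)$ is an \emph{admissible solution} with initial value $v_0\in H$ if
\begin{equation}\label{eq:W}
\la v_0,\Phi(0)\ra+\int_0^T\Big(\la v,\partial_t\Phi\ra+\int_\D v\otimes v:\nabla\Phi+\la F,\Phi\ra\Big)dt=0
\end{equation}
for all divergence free $\Phi\in C_c^\infty([0,T)\times\D)$, and if for almost every $t$
\[
\tfrac12\|v(t)\|_2^2\le\tfrac12\|v_0\|_2^2+\int_0^t\la F,v\ra .
\]
\end{defin}

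We always take the weakly continuous representative of $v$, for which the energy inequality holds at all times.

We call $D$ \emph{tame} if it is Lipschitz and, for some $s>1$,
\[
\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_s\le C\|\LL\psi\|_\infty\qquad\text{for all }\psi\in H^1_0(D)\cap\Y .
\]
Convex domains and $C^{1,\alpha}$ domains are tame (Claim \ref{cl:tame}). The following two conditions restrict $v$ only in a layer $\N=\{d<d_0\}$, where $d_0>0$ may depend on $v$.

\begin{defin}\label{df:wall}
An admissible solution $v$ is \emph{laminar at the wall} if
\[
d^{-2}(v-\bar v)\in L^4((0,T)\times\N)\quad\text{for some }\bar v=U[\bar\psi],\ \bar\psi\in L^\infty(0,T;\Y).
\]
For tame $D$, we say that $v$ \emph{slips at the wall} if $v\in L^\infty(0,T;L^q(\N))$ for all $q<\infty$, and \eqref{eq:W} also holds for $\Phi\in C^1_c([0,T);X_s)$, for all $s>1$. Here $X_s$ consists of the bounded fields in $H$ whose gradient belongs to $L^s(\N)$ and is bounded outside $\N$.
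\end{defin}

The field $\bar v$ is not required to solve any equation. A solution with bounded vorticity is admissible and laminar at the wall. If $D$ is tame, it also slips at the wall. Indeed, in a Lipschitz pipe the density of smooth functions in $W^{1,s}$ gives
\begin{equation}\label{eq:orth}
\int_\D h\cdot\nabla q=0\qquad\text{for }h\in H\cap L^{s'}(\N),\quad q\in W^{1,s}(\D)\cap H^1_{\rm loc}(\D).
\end{equation}
Applied with $q=u\cdot\Phi$ and $q=|u|^2$, this yields $\int u\otimes u:\nabla\Phi=-\la\curl u\times u,\Phi\ra$ for $\Phi\in X_s$.

\begin{theorem}[Main theorem]\label{th:main}
Let $D$ be a bounded domain whose complement has finitely many components, none of which is a point. Let $T>0$. For every $\psi_0\in\Y$ and every force $F$ as above, there is a solution $u$ with bounded vorticity. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The torsion function of $D$ satisfies \eqref{O}.
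\item[(ii)] For all $\psi_0$ and $F$, the solution $u$ is the only admissible solution with initial value $U[\psi_0]$ that is laminar at the wall.
\item[(iii)] For $F=0$, the steady flow $u_\tau$ is the only admissible solution with initial value $u_\tau$ that is laminar at the wall.
\end{enumerate}
If $D$ is tame, the equivalence remains true with ``slips at the wall'' in place of ``is laminar at the wall''.

If \eqref{O} fails, there are infinitely many solutions as in {\rm(iii)}. They have the same energy as $u_\tau$ at almost every time. For tame $D$ they are bounded and slip at the wall.
\end{theorem}

\begin{rema}
Under \eqref{O} the solution with bounded vorticity is in particular unique in its own class. Twice differentiable boundaries satisfy \eqref{O} (Proposition \ref{pr:ex}), so this contains the main theorem of \cite{ET}. The proof also gives continuous dependence in $L^2$: if $v_0\to U[\psi_0]$, with uniform bounds in Definition \ref{df:wall}, then $v\to u$ in $L^\infty(0,T;L^2)$.
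\end{rema}

\begin{rema}
With $K=I$ and $U=\nabla^\perp$, the same proofs give the theorem for the two-dimensional Euler equations in $D$.
\end{rema}

\section{Proof of Uniqueness}\label{sc:uni}

In this section we prove that (i) implies (ii), for both wall conditions. Let $u=U[\psi]$ be a solution with bounded vorticity, and $u_0=u(0)$. Let $v$ be an admissible solution that is laminar or slips at the wall, and put $w=v-u$. Constants may depend on $u$, on $d_0$ and on the norms of $v$, but not on the small parameter $\delta$. We write
\[
\sigma=\sigma(\delta^3),\qquad\Lambda=\Lambda(\delta)=\sigma+\log(1/\delta).
\]

Away from the wall $v$ is only square integrable, so we smooth $u$ there. Let $J_\delta$ be the standard mollification in $x$ at scale $\delta$. Fix $\chi\in C_c^\infty(D)$ with $\chi=1$ on $\{d>d_0/2\}$. Define
\[
\zeta=\chi(J_\delta\psi-\psi),\qquad Z=U[\zeta],\qquad \mathcal R=\partial_tZ+(u\cdot\nabla)Z+\sum_ju_j\nabla Z_j,
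\]
and let $A=\nabla u^\ep+\nabla Z$, with $u^\ep$ from Corollary \ref{cr:app}.

\begin{lemma}\label{lm:Z}
We have $\|Z\|_\infty\le C\delta^{1/2}$, and $|\la h,\mathcal R\ra|\le C\delta^{1/2}\|h\|_2$ for $h\in H$. Furthermore $\|A\|_p\le C(\sigma+p)$, and $|A|\le C\Lambda$ outside $\N$. For every field $h$,
\begin{equation}\label{eq:A}
\int_\D|A||h|^2\le C\Lambda\big(\|h\|_2^2+\delta\sigma^{-1}\|h\|_{L^4(\N)}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{th:Yud}, applied to a cutoff of $\psi$, gives $\|\psi\|_{W^{2,p}}\le Cp$ near $\operatorname{supp}\chi$. Hence $\nabla\psi$ is bounded in $C^{1/2}$ there, $\|Z\|_\infty\le C\delta^{1/2}$ and $\|\nabla Z\|_p\le Cp$. On $\{d>d_0/2\}$ we have $u+Z=U[J_\delta\psi]$. Taking $p=\log(1/\delta)$, we find there
\[
|\nabla(u+Z)|\le Cp\,\delta^{-2/p}\le C\log(1/\delta).
\]
With Corollary \ref{cr:app}, this proves the bounds on $A$. By H\"older's and Young's inequalities, with all norms of $h$ taken on $\N$,
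\[
\int_\N|A||h|^2\le\|A\|_p\|h\|_2^{2-4/p}\|h\|_4^{4/p}\le C(\sigma+p)\big(\|h\|_2^2+e^{-p}\|h\|_4^2\big).
\]
The choice $p=\log(\sigma/\delta)\le\Lambda$ gives \eqref{eq:A}.

By Claim \ref{cl:id},
\[
\mathcal R=\big(\partial_tZ-(\LL\zeta)\nabla_3\psi\big)+2\nabla(u\cdot Z)-2\sum_jZ_j\nabla u_j .
\]
The second term is orthogonal to $H$, and the third is $O(\delta^{1/2})$ in $L^2$. The first is helical and orthogonal to $\xi$. By Claim \ref{cl:proj} and the computation in \eqref{eq:red}, it suffices to show that the compactly supported distribution
\[
\partial_t\LL\zeta+\dv(b\,\LL\zeta),\qquad b=\nabla^\perp\psi,
\]
is $O(\delta^{1/2})$ in $H^{-1}$. Write $\LL\zeta=\chi(J_\delta\omega-\omega)+\mathcal E\psi$, where
\[
\mathcal E\psi=\chi\dv\big([K,J_\delta]\nabla\psi\big)+[\LL,\chi](J_\delta\psi-\psi).
\]
Since $K$ and $\chi$ are smooth, $\mathcal E$ has norm $O(\delta)$ from $H^1$ to $H^{-1}$ and from $H^2$ to $L^2$, near $\operatorname{supp}\chi$. Since $\partial_t\psi$ is bounded in $V$, the contribution of $\mathcal E\psi$ is $O(\delta)$. By the vorticity equation, the remaining contribution equals
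\[
\chi(J_\delta f-f)+\chi\dv\big(bJ_\delta\omega-J_\delta(b\omega)\big)+(b\cdot\nabla\chi)(J_\delta\omega-\omega).
\]
The middle term is $O(\delta^{1/2})$ in $H^{-1}$, because $b\in C^{1/2}$ and $\omega$ is bounded. The other two are $O(\delta)$ in $H^{-1}$; for the last one, note that $b\cdot\nabla\chi\in W^{1,4}$ is a multiplier of $H^1$.
\end{proof}

We measure the distance between $u$ and $v$ by the continuous function
\[
Y(t)=\tfrac12\|v_0\|_2^2-\tfrac12\|u_0\|_2^2+\int_0^t\la F,w\ra-\la w(t),u(t)\ra .
\]
The energy inequality for $v$ and the energy equality for $u$ give $\frac12\|w(t)\|_2^2\le Y(t)$. Also $Y(0)=\frac12\|v_0-u_0\|_2^2$.

Put $\Phi=u+Z$. If $v$ slips at the wall, define
\[
\B=\int_\D w\otimes w:\nabla\Phi,\qquad m=1 .
\]
If $v$ is laminar at the wall, write $v'=v-\bar v$ and $\bar w=\bar v-u$, so that $w=\bar w+v'$. Define
\begin{gather*}
\B=-\la\curl\bar w\times\bar w,\Phi\ra+\int_\D S:\nabla\Phi,\qquad m=1+\|d^{-2}v'\|_{L^4(\N)}^2,\\
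S=\bar w\otimes v'+v'\otimes\bar w+v'\otimes v' .
\end{gather*}
In both cases $m\in L^1(0,T)$. In the laminar case, Claim \ref{cl:basic} gives
\begin{equation}\label{eq:S}
\|d^{-1-\gamma}S\|_{L^2(\N)}\le Cm,
\end{equation}
and the same bound for $v\otimes v-\bar v\otimes\bar v$.

\begin{lemma}\label{lm:id}
For $0\le t_1<t_2\le T$,
\[
Y(t_2)-Y(t_1)=\la w,Z\ra\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\big(\B+\la w,\mathcal R\ra\big)\,dt .
\]
\end{lemma}

\begin{proof}
If $v$ slips at the wall, then $\Phi$, mollified in time, is an allowed test field. Hence
\begin{equation}\label{eq:test}
\la v,\Phi\ra\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(\la v,\partial_t\Phi\ra+\la F,\Phi\ra+\mathcal Q\big)\,dt,
\end{equation}
with $\mathcal Q=\int v\otimes v:\nabla\Phi$.

In the laminar case we test with $\Phi_\eta=U[\theta_\eta\psi^\circ+\psi^\sharp]+Z$. This is allowed after mollification, since $\Phi_\eta$ has compact support, its gradient is in $L^2$ and is bounded on $\{d>d_0/2\}$, and $v$ is locally in $L^4$ on $\N$. As $\eta\to0$, Hardy's inequality and Claim \ref{cl:basic} show that $\Phi_\eta-\Phi$, its time derivative, and $d\,\nabla(\Phi_\eta-\Phi)$ tend to zero in $L^2((0,T)\times\D)$. By \eqref{eq:S} we obtain \eqref{eq:test} with
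\[
\mathcal Q=-\la\curl\bar v\times\bar v,\Phi\ra+\int_\D(v\otimes v-\bar v\otimes\bar v):\nabla\Phi .
\]

We claim that in both cases, with $\Omega=\curl u$,
\begin{equation}\label{eq:lin}
\mathcal Q+\la\Omega\times u,\Phi\ra-\B=\la\Omega\times u,w\ra+\int_\D(u\otimes w+w\otimes u):\nabla Z .
\end{equation}
We use the pointwise identity
\[
(u\otimes h+h\otimes u):\nabla u=h\cdot(\Omega\times u)+h\cdot\nabla|u|^2 .
\]
If $v$ slips, the left side of \eqref{eq:lin} is $\int(u\otimes w+w\otimes u):\nabla\Phi$, and $\int w\cdot\nabla|u|^2=0$ by \eqref{eq:orth}. This proves the claim. If $v$ is laminar, the left side is
\[
-\la\Omega\times\bar w+\curl\bar w\times u,\Phi\ra+\int_\D(u\otimes v'+v'\otimes u):\nabla\Phi .
\]
The contribution of the compactly supported field $Z$ is the last term of \eqref{eq:lin}, by integration by parts. The contribution of $u$ is $\la\Omega\times u,\bar w+v'\ra+\int v'\cdot\nabla|u|^2$. The last integral vanishes, because $\int v'\cdot\nabla(\theta_\eta|u|^2)=0$ and
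\[
\int_\D|v'||u|^2|\nabla_3\theta_\eta|\le C\int_{\{d<2\eta\}}d^{-2}|v'||u|\longrightarrow0 .
\]

Now subtract from \eqref{eq:test} the corresponding identity for $u$, and use \eqref{eq:lin} and \eqref{eq:bv}. This gives
\[
\la w,u+Z\ra\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(\B+\la w,F\ra+\la w,\mathcal R\ra\big)\,dt,
\]
which is the assertion.
\end{proof}

\begin{lemma}\label{lm:B}
There is $\alpha\in(0,\frac12]$ such that $|\B|\le C\Lambda\big(\|w\|_2^2+\delta^\alpha m\big)$.
\end{lemma}

\begin{proof}
Suppose that $v$ slips at the wall. The set $\{d<\delta\}$ has measure at most $C\delta$. On it $\nabla\Phi=\nabla u$ is bounded in $L^s$, and $w$ is bounded in every $L^q$. So it contributes at most $C\delta^\alpha$. On $\{d\ge\delta\}$ we have $\nabla\Phi=A+O(\delta)$, and \eqref{eq:A} applies.

Suppose that $v$ is laminar at the wall. Apply Corollary \ref{cr:app} also to $\bar w$, and put $w^\ep=\bar w^\ep+v'$. The curl of $\bar w$ is bounded, and $\bar w^\ep$ and $u^\ep+Z$ are tangent to the smooth surface $\partial\D_\ep$. Hence
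\begin{align*}
-\la\curl\bar w\times\bar w,\Phi\ra&=-\int_{\D_\ep}(\curl\bar w^\ep\times\bar w^\ep)\cdot(u^\ep+Z)+O(\delta)\\
&=\int_\D\bar w^\ep\otimes\bar w^\ep:A+O(\delta).
\end{align*}
Next we replace $\nabla\Phi$ by $A$ in $\int S:\nabla\Phi$. On $\{d\ge\delta\}$ the error is at most $C\delta\|S\|_1\le C\delta$. On $\{d<\delta\}$, by \eqref{eq:S}, it is at most
\[
C\delta^\gamma m\big(\|d\,\nabla u\|_2+\|\nabla u^\ep\|_2\big)\le C\delta^\gamma m\sigma .
\]
Finally we replace $\bar w$ by $\bar w^\ep$ in $S$. The error is at most
\[
C\delta\big(\|v'\|_{L^4(\N)}\|A\|_4+\|v'\|_2\|A\|_{L^\infty(\D\setminus\N)}\big)\le C\delta m\Lambda .
\]
Altogether,
\[
\B=\int_\D w^\ep\otimes w^\ep:A+O(\delta^\gamma m\Lambda).
\]
It remains to apply \eqref{eq:A}, since $\|w^\ep\|_2\le\|w\|_2+C\delta$ and $\|w^\ep\|^2_{L^4(\N)}\le C\sigma m$.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
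The three lemmas give, for all small $\delta$,
\begin{equation}\label{eq:Y}
Y(t_2)-Y(t_1)\le C\delta^{1/2}+C\Lambda(\delta)\int_{t_1}^{t_2}m\,(Y+\delta^\alpha)\,dt .
\end{equation}
Let $j_0$ be large. Suppose that $Y(0)\le2^{-J}$ and $\max Y\ge2^{-j_0}$, with $J>j_0$. For $j_0\le j\le J$, let $t_j$ be the first time at which $Y=2^{-j}$. Apply \eqref{eq:Y} on $[t_{j+1},t_j]$ with $\delta_j=4^{-j/\alpha}$. The term $C\delta_j^{1/2}\le C4^{-j}$ is absorbed by the left side, and we get $\int_{t_{j+1}}^{t_j}m\ge c/\Lambda(\delta_j)$. Therefore
\begin{equation}\label{eq:sum}
\sum_{j=j_0}^{J-1}\frac1{\Lambda(\delta_j)}\le C\int_0^Tm\,dt .
\end{equation}
The function $\sigma(e^{-k})$ is nondecreasing in $k$. By Cauchy's condensation test, \eqref{O} is equivalent to
\begin{equation}\label{eq:cond}
\sum_n\frac{2^n}{\sigma(\exp(-2^n))}=\infty .
\end{equation}
A divergent positive series remains divergent when its terms are truncated at $1$. Hence \eqref{O} implies $\int^\infty(\sigma(e^{-k})+k)^{-1}dk=\infty$, and so $\sum_j1/\Lambda(\delta_j)=\infty$.

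Thus \eqref{eq:sum} bounds $J$ in terms of $j_0$. In other words, $\max Y$ tends to zero with $Y(0)$. In particular, $v_0=u_0$ implies $v=u$.
\end{proof}

\section{Proof of Existence}\label{sc:exi}

Existence does not require \eqref{O}.

\begin{proposition}\label{pr:exi}
For every $\psi_0\in\Y$ and every force $F$ there is a solution with bounded vorticity such that, for all constants $c$ and all $t$,
\begin{equation}\label{eq:max}
\|\omega(t)-c\|_\infty\le\|\LL\psi_0-c\|_\infty+\int_0^t\|f\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $T_\delta\varphi=J_{\delta/4}(\theta_\delta\varphi^\circ)+\varphi^\sharp$. These operators are uniformly bounded on $V$ and converge strongly to the identity. The field $\nabla^\perp T_\delta\varphi$ is smooth and compactly supported in $D$.

Given $\varphi\in C([0,T];V)$, solve
\[
\partial_t\omega+\{T_\delta\varphi,\omega\}=f,\qquad\omega(0)=\LL\psi_0,
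\]
by characteristics. Then \eqref{eq:max} holds. Define $\psi(t)\in V$ by
\begin{equation}\label{eq:fix}
\la U[\psi(t)-\psi_0],\Phi\ra=\int_0^t\la\omega\nabla_3T_\delta\varphi+F,\Phi\ra,\qquad\Phi\in U[V].
\end{equation}
Testing with $\Phi\in U[C_c^\infty(D)]$ shows that $\LL\psi=\omega$. Moreover $\|\partial_t\psi\|_V\le C(1+\|\varphi\|_V)$, uniformly in $\delta$.

For large $C_1$, the map $\varphi\mapsto\psi$ therefore preserves the closed convex set $\{\|\varphi(t)\|_V\le C_1e^{C_1t}\}$. Its image is bounded in $L^\infty(0,T;\Y)$ and uniformly Lipschitz in time, hence relatively compact in $C([0,T];V)$. The map is continuous, by uniqueness for the linear transport equation. Schauder's theorem provides a fixed point $\psi_\delta$.

The same bounds give a subsequence along which $\psi_\delta\to\psi$ in $C([0,T];V)$ and $\LL\psi_\delta\rightharpoonup\LL\psi$ weakly-$*$ in $L^\infty$. This suffices to pass to the limit in \eqref{eq:fix} and in \eqref{eq:max}.
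\end{proof}

\section{Proof of Non-uniqueness}\label{sc:non}

Clearly (ii) implies (iii). We now assume that \eqref{O} fails, and construct the solutions described at the end of Theorem \ref{th:main}. This completes its proof.

Put $\ep_n=\exp(-2^n)$ and $\sigma_n=\sigma(\ep_n)$. By \eqref{eq:cond}, $\sum2^n/\sigma_n<\infty$.

\subsection{Stresses that draw energy from the steady flow}

\begin{lemma}\label{lm:R}
There are $N,c_0>0$ with the following property. For each large $n$ there are a disc $B_n\subset\{d\ge\ep_n^N\}$, a smooth function $\mu_n$ that is positive in $B_n$ and zero elsewhere, and a smooth helical symmetric tensor $R_n\ge0$ that vanishes outside the tube over $B_n$, such that
\begin{gather*}
\int_D\mu_n=\int_\D\tr R_n=1,\qquad\|\mu_n\|_\infty+\|R_n\|_{C^2}\le\ep_n^{-N},\\
\xi\cdot\dv R_n=0,\qquad\int_\D R_n:\nabla u_\tau\le-2c_0\sigma_n .
\end{gather*}
\end{lemma}

\begin{proof}
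Let $|\nabla^2\tau|$ attain its maximum over $\{\tau\ge\ep_n\}$ at $x_n$. The argument for \eqref{eq:grad} gives $|\nabla\tau(x_n)|\le C\sqrt{\sigma_n}$. Consider $M=K^{1/2}\nabla^2\tau\,K^{1/2}$ at $x_n$. Its norm is at least $c\sigma_n$, while its trace is $O(\sqrt{\sigma_n})$ because $\LL\tau=-1$. So its eigenvalues differ by at least $c\sigma_n$, and there is a unit vector $\eta$ with $M\eta^\perp\cdot\eta\le-c\sigma_n$.

Let $\nu=K(x_n)^{-1/2}\eta$, and let $e=U[\nu\cdot x]$. By Claim \ref{cl:id},
\[
e\otimes e:\nabla u_\tau=e\cdot\nabla_3(e\cdot u_\tau)-u_\tau\cdot(e\cdot\nabla)e=\nabla^2\tau(\nu^\perp,K\nu)+O(|\nabla\tau|).
\]
At $x_n$ the main term equals $(\det K)^{-1/2}M\eta^\perp\cdot\eta$. Hence $e\otimes e:\nabla u_\tau\le-c\sigma_n$ there.

Now $d(x_n)\ge c\ep_n^{1/\gamma}$, and $|\nabla^k\tau|\le Cd^{-k}$ for $k\le3$. So this inequality persists, with a smaller $c$, on a disc $B_n$ about $x_n$ whose radius is a fixed power of $\ep_n$. Let $\mu_n$ be a rescaled bump function on $B_n$ of integral one, and set
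\[
R_n=\mu_n\,e\otimes e\Big/\int\mu_n|e|^2 .
\]
Since $R_n\xi=0$ and $\nabla\xi$ is antisymmetric, $\xi\cdot\dv R_n=\dv(R_n\xi)-R_n:\nabla\xi=0$.
\end{proof}

Define
\[
t_n=\sum_{k\ge n}\frac{12N\,2^k}{c_0\sigma_k},\qquad I_n=(t_{n+1},t_n),\qquad
\beta(t)=\ep_n^{12N}e^{c_0\sigma_n(t-t_n)}\quad\text{on }I_n .
\]
The failure of \eqref{O} is used here: it makes $t_n$ finite. The function $\beta$ extends continuously across the points $t_n$, and $\beta(0+)=0$.

Fix a large $n_0$ with $t_{n_0}<\min(1,T)$. Redefine $I_{n_0-1}=(t_{n_0},T)$, and put $\beta=0$ on this interval. Let $u=U[\psi]$ be a solution from Proposition \ref{pr:exi}, with $\psi_0=\tau$ and with the auxiliary force
\[
F=-\beta(t)\dv R_n\quad\text{on }I_n,\qquad n\ge n_0-1 .
\]
Denote the energy it has lost by $\Delta(t)=\frac12\|u_\tau\|_2^2-\frac12\|u(t)\|_2^2$.

\begin{lemma}\label{lm:loss}
For $n\ge n_0$ and $t\in I_n$ we have $\beta(t)\le\Delta(t)\le C\ep_n^{11N}$. For $t\ge t_{n_0}$, $\Delta$ is a positive constant.
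\end{lemma}

\begin{proof}
On $(0,t_n)$ we have $|F|+|f|\le C\ep_n^{11N}$. By \eqref{eq:max}, $\|\omega+1\|_\infty\le C\ep_n^{11N}$ there. Since $\nabla_3\psi\perp H$, we may replace $\omega$ by $\omega+1$ in \eqref{eq:bv}. Hence $\|\partial_tu\|_2\le C\ep_n^{11N}$, and
\[
\|u(t)-u_\tau\|_2\le C\ep_n^{11N},\qquad t\le t_n .
\]
This gives the upper bound. It also gives, on $I_n$,
\[
\Big|\int_\D R_n:\nabla(u-u_\tau)\Big|=|\la\dv R_n,u-u_\tau\ra|\le C\ep_n^{10N}\le c_0\sigma_n .
\]
By the energy equality, $\Delta'=-\beta\int R_n:\nabla u\ge c_0\sigma_n\beta=\beta'$ on $I_n$. Integrating from $0$ gives the lower bound. After $t_{n_0}$ the force vanishes.
\end{proof}

\subsection{Replacing the force by oscillations}
On $I_n$ set
\[
R=\beta R_n+\tfrac23\big(\Delta-\tfrac12\beta\big)\mu_nI .
\]
The divergence of the second term is a gradient. Thus $u$ solves
\[
\partial_tu+\dv(u\otimes u+R)+\nabla p=0,\qquad\tfrac12\|u\|_2^2+\tfrac12\int_\D\tr R=\tfrac12\|u_\tau\|_2^2 .
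\]
Let $Q_n$ be the product of $I_n$ and the part of the tube over $B_n$ where $0<z<2\pi|\kappa|$. On $Q_n$ the fields $u$ and $R$ are continuous and bounded. By Lemma \ref{lm:loss}, $R$ is positive definite there, and it is bounded uniformly in $n$.

We use the oscillatory lemma of De Lellis and Sz\'ekelyhidi \cite{DS}, in the form given by Donatelli, Feireisl and Marcati \cite[Lemma 3.1]{DFM}.

\begin{theorem}\label{th:osc}
Let $Q\subset\R\times\R^3$ be bounded and open. Let a vector field $h$, a trace-free symmetric tensor $M$ and a bounded function $\bar e$ be continuous on $Q$, with
\begin{equation}\label{eq:sub}
\tfrac32\lambda_{\max}(h\otimes h-M)<\bar e\quad\text{in }Q .
\end{equation}
Then there are $w_k,G_k\in C_c^\infty(Q)$, with $G_k$ trace-free and symmetric, such that $\partial_tw_k+\dv G_k=0$, $\dv w_k=0$, and $(h+w_k,M+G_k)$ satisfies \eqref{eq:sub}. Moreover $w_k\rightharpoonup0$ in $L^2(Q)$, and
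\[
\liminf_k\int_Q|w_k|^2\ge c\int_Q\big(\bar e-\tfrac12|h|^2\big)^2,
\]
where $c>0$ depends only on an upper bound for $\bar e$.
\end{theorem}

On $Q_n$ take
\[
h=u,\qquad\bar e=\tfrac12(|u|^2+\tr R),\qquad M=u\otimes u+R-\tfrac23\bar eI .
\]
Then \eqref{eq:sub} holds, because $R>0$. Let $X$ be the weak $L^2$ closure of the set of all $w\in C_c^\infty(Q_n)$ for which there is a $G$ such that $(w,G)$ solves the linear system and $(u+w,M+G)$ satisfies \eqref{eq:sub}. These pairs are uniformly bounded, so $X$ is a compact metric space. It contains $0$.

By Baire's theorem, the points of continuity of the identity map from $X$ to $L^2$ with the norm topology are dense in $X$. At such a point $w$, Theorem \ref{th:osc} forces $\frac12|u+w|^2=\bar e$ almost everywhere. Otherwise we could find elements of $X$ that converge to $w$ weakly but not strongly.

The non-strict form of \eqref{eq:sub} is a convex condition. So it holds for $(u+w,M+G)$, where $G$ is a corresponding weak limit. Comparing traces, we obtain
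\begin{equation}\label{eq:ci}
(u+w)\otimes(u+w)=u\otimes u+R+G,\qquad\partial_tw+\dv G=0,\qquad\dv w=0 .
\end{equation}
The last two equations hold in all of space-time when $w$ and $G$ are extended by zero. Since $w=0$ does not satisfy \eqref{eq:ci}, every weak neighborhood of $0$ contains infinitely many such fields.

For each $n$ choose one of them, $w_n$, with $|\int_{Q_n}u\cdot w_n|\le\ep_n^{11N}$. Put $v=u+\sum_nw_n$. By \eqref{eq:ci}, $v$ satisfies \eqref{eq:W} with zero force and initial value $u_\tau$. Also $|v|^2=|u|^2+\tr R$, so $\|v(t)\|_2=\|u_\tau\|_2$ for almost every $t$. Hence $v$ is admissible.

On $Q_n$ we have $d\ge\ep_n^N$, and $|w_n|\le C\ep_n^{-N}$ by Claim \ref{cl:basic}. Furthermore,
\[
\int_{Q_n}|w_n|^2=\int_{Q_n}(\tr R-2u\cdot w_n)\le C\ep_n^{11N}.
\]
Therefore $\int_{Q_n}d^{-8}|w_n|^4\le C\ep_n^N$. This is summable, so $v$ is laminar at the wall, with $\bar v=u$.

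If $D$ is tame, then $u$, $v$ and the tensors $G$ are uniformly bounded. The field $u$ slips at the wall, and each $w_n$ is supported away from the wall. So \eqref{eq:W} holds for $v$ with all the test fields of Definition \ref{df:wall}. Different choices of the $w_n$ give infinitely many solutions. \qed

\section{Examples}\label{sc:ex}

\begin{claim}\label{cl:tame}
Convex domains and $C^{1,\alpha}$ domains, $0<\alpha<1$, are tame.
\end{claim}
\begin{proof}
In a convex domain the $H^2$ estimate holds by \cite[Theorem 3.2.1.2]{Gr}. Let $l\ge0$ be the distance to a supporting line. For large $\mu$ and $C$, the function $C(1-e^{-\mu l})$ is a barrier for $\tau$. Hence $\tau\le Cd$, and the interior gradient estimate bounds $\nabla\psi$.

In a $C^{1,\alpha}$ domain, $\psi\in C^{1,\alpha}(\overline D)$ by \cite[Theorem 8.34]{GT}. So the quadratic mean of $\nabla^2\psi$ on a Whitney disc is at most $Cd^{\alpha-1}$. This gives $\nabla^2\psi\in L^s$ for $s\le2$ with $s(1-\alpha)<1$.
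\end{proof}

Let $x_0$ be a vertex of a polygon, and let $a,b$ be vectors pointing from $x_0$ along the two sides. The number $K(x_0)^{-1}a\cdot b$ is a positive multiple of the scalar product of the projections of $(a,0)$ and $(b,0)$ orthogonally to $\xi$. So the angle at $x_0$, measured in the metric $K(x_0)^{-1}$, is the dihedral angle of the pipe along the helix through $x_0$.

\begin{proposition}\label{pr:ex}
\begin{enumerate}
\item[(a)] Condition \eqref{O} holds if $\partial D$ is of class $C^2$.
\item[(b)] It holds if $D$ is a component of $\{\varrho>0\}$, where $\varrho\in C^\infty(\R^2)$ and $\LL\varrho<0$ on $\overline D$. The gradient of $\varrho$ may vanish on $\partial D$.
\item[(c)] It fails if $\partial D$ is $C^{1,\alpha}$ and contains an arc congruent to a graph $x_2=|x_1|^{1+\alpha}$, $|x_1|<r_0$, with $0<\alpha<1$.
\item[(d)] For a convex polygon, it holds if and only if all dihedral angles of the pipe are at most $\pi/2$.
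\end{enumerate}
\end{proposition}

\begin{proof}
(a), (b). In both cases $\|\nabla\tau\|_\infty\le C$ and $\|\nabla^2\tau\|_p\le Cp$. In (a) this is Theorem \ref{th:Yud}. In (b), normalize so that $\LL\varrho\le-1$. Apply Proposition \ref{pr:ell} with $\phi=\varrho-\ep$ to the torsion functions of the sets $D\cap\{\varrho>\ep\}$, and let $\ep\to0$ along regular values.

The interior Schauder estimate, applied to $\tau$ minus an affine function, then gives $|\nabla^2\tau|\le Cp\,d^{-2/p}$ for all $p\ge2$. By Claim \ref{cl:basic}, $\sigma(\ep)\le C\log(1/\ep)$.

(c). We have $\tau\in C^{1,\alpha}(\overline D)$. By Hopf's lemma, which is valid in $C^{1,\alpha}$ domains, $\nabla\tau$ is a nonzero normal vector on $\partial D$. So its values at the ends of the arc $0\le x_1\le r$ differ by at least $cr^\alpha$. This remains true when the arc is translated vertically into $D$ by $r^2$. On the translated arc $\tau\ge cr^4$. Hence $\sigma(cr^4)\ge cr^{\alpha-1}$ for all small $r$, and \eqref{O} fails.

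(d). Away from the vertices $\nabla^2\tau$ is bounded. Near a vertex $x_0$, use the coordinates $y=K(x_0)^{-1/2}(x-x_0)$, up to a rotation, and write $y=re^{i\vartheta}$. Then $\LL=\Delta+O(r)\nabla^2+O(1)\nabla$, and $D$ is locally a sector whose opening is the dihedral angle $\theta$.

Suppose $\theta\le\pi/2$. Place $D$ in the first quadrant, and let
\[
W=-\operatorname{Im}(y^2\log y)-\tfrac\pi2y_2^2 .
\]
This function vanishes on the sides of the quadrant and satisfies $\Delta W=-\pi$. For $r\le r_0$, with $r_0$ small, it is comparable to $y_1y_2\log(1/r)$, and $\LL W\le-1$. On $r=r_0$ we have $\tau\le Cd\le CW$. By the maximum principle, $\tau\le Cr^2\log(1/r)$. Rescaled Schauder estimates on annuli give $|\nabla^2\tau|\le C\log(1/r)$. If this holds at all vertices, then $\sigma(\ep)\le C\log(1/\ep)$.

Suppose $\pi/2<\theta<\pi$. Measure $\vartheta$ from the bisector, and choose $1<\mu<\mu'<\pi/\theta<\lambda<2$. Near the vertex, $Cr^\mu\cos\mu'\vartheta$ is an upper barrier for $\tau$. The function $cr^\lambda\cos\lambda\vartheta$ is a lower barrier in the subsector $|\vartheta|<\pi/(2\lambda)$. Thus on the bisector
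\[
cr^\lambda\le\tau\le Cr^\mu,\qquad|\nabla\tau|\le Cr^{\mu-1}.
\]
Apply Taylor's formula on the bisector between the radii $r^k$ and $r$, where $k(\mu-1)\ge2$. It shows that $|\nabla^2\tau|\ge cr^{\lambda-2}$ somewhere on this segment. Hence $\sigma(cr^{k\lambda})\ge cr^{\lambda-2}$ for all small $r$, and \eqref{O} fails.
\end{proof}

Part (b) covers cusps of any order. For example, let $a$ be a smooth function that is positive on a bounded interval and vanishes at its ends. For small $\delta$, the lens $\{|x_2|<\delta a(x_1)\}$ over this interval satisfies \eqref{O}; take $\varrho=\delta^2a(x_1)^2-x_2^2$.

\begin{corr}
Let $D$ be a regular $n$-gon with center on the axis and circumradius $R$. All solutions with bounded vorticity are unique among the admissible solutions that slip at the wall if and only if
\[
R^2/\kappa^2\ge\cot^2(\pi/n)-1 .
\]
\end{corr}
\begin{proof}
At the vertex $(R,0)$ we have $K^{-1}=\operatorname{diag}(1+R^2/\kappa^2,\,1)$, and the sides have directions $(-\sin\frac\pi n,\pm\cos\frac\pi n)$. The dihedral angle is at most $\pi/2$ exactly when $(1+R^2/\kappa^2)\sin^2\frac\pi n\ge\cos^2\frac\pi n$. Now apply Proposition \ref{pr:ex}, Claim \ref{cl:tame} and Theorem \ref{th:main}.
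\end{proof}

\end{document}
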